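\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SPD}{SPD}

\begin{document}

\title{Existence, Uniqueness and Computation of the Joint ML-Estimator of Location, Scatter Matrix and Degree of Freedom of the Student-$t$ Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint maximum likelihood estimation of the parameters $\nu$, $\mu$ and $\Sigma$ of the $d$-variate Student-$t$ distribution. For $\mu=0$ and samples in general position, Hasannasab, Hertrich, Laus and Steidl showed that either an estimator exists or all minimizing sequences tend to the Gaussian fit. We find the necessary and sufficient condition for this dichotomy, and we treat unknown $\mu$ on the whole range of $\nu$ where the likelihood is bounded. For Student-$t$ or Gaussian data, almost surely for all large sample sizes, the estimator is unique, and the estimate of $\nu$ is finite if and only if the sample kurtosis exceeds $d(d+2)$. For arbitrary weighted samples, both uniqueness and the necessity of the kurtosis condition fail in every dimension. In the plane, the possible sets of estimates of $\nu$ are exactly the finite sets. Finally, we classify the behavior of the EM algorithm and of four variants for all samples and initial values. The whole sequence of iterates converges to a critical point, or it converges to the Gaussian fit, or $\nu$ tends to zero and the likelihood to infinity.
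\end{abstract}

%------------------------------------------
\section{Introduction}
%------------------------------------------
The Student-$t$ distribution is a standard model for data with outliers \cite{LLT89}, and it is used in image denoising for the same reason \cite{LS19}. Its degree of freedom $\nu$ controls the tails and is usually unknown. One therefore minimizes the negative log-likelihood $L$ jointly over $\nu$, the location $\mu$ and the scatter matrix $\Sigma$, most often by the EM algorithm or one of its accelerations \cite{KTV94,LR95,MvD97}.

For fixed $\nu$, existence of a minimizer is governed by the subspace condition of Kent and Tyler \cite{KT91}. Fern\'andez and Steel \cite{FS99} observed that $L$ is unbounded from below if $\mu$ is unknown and $\nu$ may be small. The joint problem was analyzed by Hasannasab, Hertrich, Laus and Steidl \cite{HHLS}. They assumed that $\mu=0$ and that the samples $x_i\in\R^d$ and their weights $w_i$ satisfy
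\begin{equation}\tag{GP}\label{GP}
\text{any $d$ samples are linearly independent, and } \max_i w_i<1/d .
\end{equation}
Their existence theorem \cite[Theorem 3.2]{HHLS} says that either $L$ has a minimizer, or every minimizing sequence tends to the Gaussian fit with $\nu=\infty$. It does not tell which case occurs or whether the minimizer is unique. They also introduced three algorithms, called aEM, MMF and GMMF, and proved for the first two that cluster points, if there are any, are critical \cite[Theorem 5.7]{HHLS}. The general theory of the EM algorithm \cite{Wu83} needs compact sublevel sets, which $L$ need not have. Later work turned to gradient methods \cite{HS20}, adjusted profile likelihoods \cite{NZZR26} and plug-in estimates of $\nu$ \cite{ABP26}. The last of these papers still names the existence of a joint critical point as the main obstacle to joint estimation.

The natural candidate for deciding the dichotomy is Mardia's kurtosis $\kappa$ \cite{Mar70}. It is known that the derivative of $L$ with respect to $1/\nu$ at the Gaussian fit is a multiple of $\kappa-d(d+2)$, see \cite{FSC03} and, for $d=1$, \cite{FFM08}. The coefficient of variation plays the same role for the generalized Pareto distribution \cite{CD09}. This is local information. The global statement one would like to have is that the estimator is unique, and that the estimate of $\nu$ is finite exactly if $\kappa>d(d+2)$. We prove this statement for large samples from the model, with unknown $\mu$ and on the whole range $\nu>d/(n-1)$, below which $L$ is unbounded. We disprove it for arbitrary samples, even under \eqref{GP}. We also determine the limit of the algorithms without any assumption of general position or bounded iterates.

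Section~\ref{sec:lik} fixes the notation. Section~\ref{sec:ex} contains the existence theorem for arbitrary samples and the uniqueness theorem for large samples. Samples with many minimizers are constructed in Section~\ref{sec:many}. The convergence of the algorithms is the subject of Section~\ref{sec:alg}. The estimates on which these results rest are proved in the appendix.

%------------------------------------------
\section{Likelihood Function and its Gaussian Limit}\label{sec:lik}
%------------------------------------------
Let $x_1,\dots,x_n\in\R^d$ be samples with weights $w_i>0$, $\sum_i w_i=1$. We treat two models at once. The pair $\xi=(\mu,\Sigma)$ ranges over $\Xi=\R^d\times\SPD(d)$ in the \emph{free model} and over $\Xi=\{0\}\times\SPD(d)$ in the \emph{centered model}. We write $\theta=(\nu,\xi)\in\Theta:=(0,\infty)\times\Xi$.

For $J\subseteq\{1,\dots,n\}$, let $w(J):=\sum_{i\in J}w_i$. Let $\dim J$ be the dimension of the affine hull (free model) or the linear hull (centered model) of $\{x_i:i\in J\}$, with $\dim\emptyset:=0$. We always suppose that $\dim\{1,\dots,n\}=d$, since otherwise the likelihood is unbounded for every $\nu$.

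With $\delta_i:=(x_i-\mu)^\tT\Sigma^{-1}(x_i-\mu)$, the negative log-likelihood in the normalization of \cite{HHLS} is
\begin{equation}\label{L}
L(\theta)=g(\nu)+(\nu+d)\sum_{i}w_i\log\Big(1+\frac{\delta_i}{\nu}\Big)+\log|\nu\Sigma|,
\qquad g(\nu):=2\log\frac{\Gamma(\frac\nu2)}{\Gamma(\frac{\nu+d}2)} .
\end{equation}
The function $g$ is strictly decreasing and strictly convex, and $g(\nu)\to\infty$ as $\nu\to0$. In the variable $\eta=1/\nu$ we have
\begin{equation}\label{Leta}
L(\theta)=g_0(\eta)+(1+d\eta)\sum_i w_i\int_0^{\delta_i}\frac{\mathrm{d}s}{1+\eta s}+\log|\Sigma| ,
\end{equation}
where $g_0(\eta):=g(1/\eta)-d\log\eta$ is smooth on $[0,\infty)$ by Stirling's series. Thus $L$ extends continuously to $\overline\Theta:=(0,\infty]\times\Xi$, and $\nu=\infty$ is the Gaussian model. The only minimizer of $L(\infty,\cdot)$ is $\xi_G=(\mu_G,\Sigma_G)$, where $\mu_G=\sum_iw_ix_i$ in the free model, $\mu_G=0$ in the centered model, and $\Sigma_G=\sum_iw_i(x_i-\mu_G)(x_i-\mu_G)^\tT$. We call $\theta_G:=(\infty,\xi_G)$ the \emph{Gaussian fit}. For all $\xi$,
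\begin{equation}\label{meandelta}
\sum_iw_i\delta_i=\tr(\Sigma^{-1}\Sigma_G)+(\mu-\mu_G)^\tT\Sigma^{-1}(\mu-\mu_G).
\end{equation}

Our results are stated in terms of the \emph{kurtosis} and the \emph{critical degree of freedom},
\begin{equation}\label{nuc}
\kappa:=\sum_iw_i\,\delta_i(\xi_G)^2\ge d^2,\qquad
\nu_c:=\max_{J\subsetneq\{1,\dots,n\}}\frac{d\,w(J)-\dim J}{1-w(J)}\ge0 .
\end{equation}
The inequality $\nu>\nu_c$ is the subspace condition of \cite{KT91}. In the free model, singletons show that $\nu_c>0$.

To write down the derivatives, we put
\[
\gamma_i:=\frac{\nu+d}{\nu+\delta_i},\quad \bar\gamma:=\sum_iw_i\gamma_i,\quad
\mu^+:=\frac1{\bar\gamma}\sum_iw_i\gamma_ix_i,\quad S:=\sum_iw_i\gamma_i(x_i-\mu^+)(x_i-\mu^+)^\tT ,
\]
except that $\mu^+:=0$ in the centered model. With the digamma function $\psi$ and $h(u):=u-1-\log u$, let
\[
p(\nu):=\log\tfrac\nu2-\psi(\tfrac\nu2),\qquad q(\nu):=p(\nu)-p(\nu+d),\qquad b(\theta):=\sum_iw_ih(\gamma_i)\ge0 .
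\]
Both $p$ and $q$ decrease strictly from $\infty$ to $0$, see \cite[Section 4]{HHLS}. Then
\begin{equation}\label{grad}
\begin{gathered}
\partial_\nu L=b-q,\qquad \nabla_\mu L=-2\bar\gamma\,\Sigma^{-1}(\mu^+-\mu),\\
\nabla_\Sigma L=\Sigma^{-1}\big(\Sigma-S-\bar\gamma(\mu^+-\mu)(\mu^+-\mu)^\tT\big)\Sigma^{-1}.
\end{gathered}
\end{equation}
As $\nu\to\infty$ we have $p(\nu)\sim\nu^{-1}$, $p'(\nu)\sim-\nu^{-2}$ and $q(\nu)\sim d\nu^{-2}$. Moreover, $\nu^2b\to\frac12\sum_iw_i(\delta_i-d)^2$ locally uniformly in $\xi$. Hence
\begin{equation}\label{score}
\nu^2b(\theta)\to\tfrac12(\kappa-d^2),\qquad
\nu^2\partial_\nu L(\theta)=-\partial_\eta L(\theta)\to\tfrac12\big(\kappa-d(d+2)\big)\qquad\text{as }\theta\to\theta_G .
\end{equation}
Finally, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\Sigma^{-1}S$. The quantity
\[
D(\theta):=\sum_{k}h(\lambda_k)+\bar\gamma\,(\mu^+-\mu)^\tT\Sigma^{-1}(\mu^+-\mu)\ge0
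\]
vanishes exactly if $\nabla_\xi L=0$. From $\gamma_i(\nu+\delta_i)=\nu+d$ we obtain
\begin{equation}\label{trace}
\sum_iw_i\gamma_i\delta_i=\sum_k\lambda_k+\bar\gamma\,(\mu^+-\mu)^\tT\Sigma^{-1}(\mu^+-\mu)=d+\nu(1-\bar\gamma),
\end{equation}
so that $D=\nu(1-\bar\gamma)-\log|\Sigma^{-1}S|$. If $D\to0$ along a sequence, then $\lambda_k\to1$ for all $k$, and \eqref{trace} gives $\nu(1-\bar\gamma)\to0$.

%------------------------------------------
\section{Existence and Uniqueness of Minimizers}\label{sec:ex}
%------------------------------------------
In this section, we minimize $L$ over $\Theta_c:=(\nu_c,\infty)\times\Xi$. We begin with arbitrary samples. The required lower bounds are collected in Lemma~\ref{lem:level}.

\begin{Theorem}\label{thm:ex}
In both models, $L$ is bounded from below on $\Theta_c$, while $L(\nu,\cdot)$ is unbounded from below for every $\nu<\nu_c$. On $\Theta_c$ there are three mutually exclusive possibilities:
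\begin{enumerate}
\item[(i)] $L$ has a minimizer, which is then a critical point.
\item[(ii)] Every minimizing sequence converges to the Gaussian fit $\theta_G$.
\item[(iii)] $L$ has no minimizer, and some minimizing sequence satisfies $\nu_r\to\nu_c$.
\end{enumerate}
Case (ii) is impossible if $\kappa>d(d+2)$. Case (iii) is impossible if $\nu_c=0$.
\end{Theorem}

\begin{proof}
Boundedness on $\Theta_c$ follows from Lemma~\ref{lem:level}(a) for $\nu\le\nu_c+1$ and from Lemma~\ref{lem:level}(b) for $\nu\ge\nu_c+1$.

Let $0<\nu<\nu_c$, and let $J$ attain the maximum in \eqref{nuc}. Take $\mu$ in the hull of $\{x_i:i\in J\}$, with $\mu=0$ in the centered model. Let $\Pi$ be the orthogonal projection onto the span of the $x_i-\mu$, $i\in J$, and let $\Sigma=\Pi+\eps(I-\Pi)$. As $\eps\to0$, $\delta_i$ is constant for $i\in J$ and $O(1/\eps)$ otherwise. Therefore
\[
L\le\big((\nu+d)(1-w(J))-d+\dim J\big)\log\tfrac1\eps+O(1)
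=(1-w(J))(\nu-\nu_c)\log\tfrac1\eps+O(1)\to-\infty .
\]

The three cases clearly exclude each other. Suppose that (i) and (iii) fail. Then every minimizing sequence has $\liminf_r\nu_r>\nu_c$, so by Lemma~\ref{lem:level}(b) it is relatively compact in $(\nu_c,\infty]\times\Xi$. Its cluster points minimize the continuous extension of $L$. Since (i) fails, they have $\nu=\infty$ and hence equal $\theta_G$. This is (ii).

If $\kappa>d(d+2)$, then \eqref{score} shows that $L(\nu,\xi_G)<L(\theta_G)$ for large $\nu$, which excludes (ii). If $\nu_c=0$, then Lemma~\ref{lem:level}(a) gives $L\ge g(\nu)-C_0\to\infty$ as $\nu\to0$, which excludes (iii).
\end{proof}

In the centered model, $\nu_c=0$ is equivalent to condition \eqref{semi} below. We thus obtain the exact range of validity of \cite[Theorem 3.2]{HHLS}.

\begin{Corollary}\label{cor:ex}
In the centered model, $L$ is bounded from below on $\Theta$ if and only if
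\begin{equation}\label{semi}
\sum_{x_i\in V}w_i\le\frac{\dim V}{d}\qquad\text{for every linear subspace }V\subseteq\R^d .
\end{equation}
Under \eqref{semi}, either $L$ has a minimizer on $\Theta$ or all minimizing sequences converge to $\theta_G$. The former holds whenever $\kappa>d(d+2)$.
\end{Corollary}

If $\nu_c>0$, case (iii) can occur, see Example~\ref{ex:iii}. We now show that it disappears for large samples.

\begin{Assumption}\label{ass}
The weights are $w_i=1/n$, and $x_1,x_2,\dots$ are independent copies of a random vector $X$ with $\E\log(1+\|X\|)<\infty$. The variables $\langle u,X\rangle$, $\|u\|=1$, have densities with a common bound.
\end{Assumption}

All Student-$t$ and Gaussian distributions satisfy this assumption. By Lemma~\ref{lem:random}, it implies that almost surely $\nu_c=d/(n-1)$ in the free model and $\nu_c=0$ in the centered model. A result in the spirit of part (b) of the next theorem is known for the generalized extreme value distribution \cite{ZS20}.

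\begin{Theorem}\label{thm:large}
Under Assumption~\ref{ass}, the following holds almost surely for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Case (iii) of Theorem~\ref{thm:ex} does not occur.
\item[(b)] Suppose that $X$ has the Student-$t$ or Gaussian distribution with parameter $\theta^\circ\in\overline\Theta$. Then $L$ has exactly one minimizer $\hat\theta_n=(\hat\nu_n,\hat\xi_n)$ on $(\nu_c,\infty]\times\Xi$, and
\[
\hat\nu_n<\infty\quad\Longleftrightarrow\quad\kappa>d(d+2).
\]
\end{enumerate}
In (b), we also have $\hat\theta_n\to\theta^\circ$ almost surely.
\end{Theorem}

\begin{proof}
All statements are meant almost surely and for large $n$. By Lemma~\ref{lem:random}, the constant $C_0$ in Lemma~\ref{lem:level} can be chosen independently of $n$.

(a) Fix any $\theta_0=(\nu_0,\xi_0)\in\Theta$. By the law of large numbers, $L(\theta_0)<K$ for a nonrandom $K$. Choose $\nu_-\in(0,\nu_0)$ with $g(\nu_-)>K+C_0$. Then $\nu_c<\nu_-/2$, and Lemma~\ref{lem:level}(a) gives
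\begin{equation}\label{barrier}
L(\nu,\xi)>K>L(\theta_0)\qquad\text{for all }\nu\in(\nu_c,\nu_-],\ \xi\in\Xi .
\end{equation}
This excludes (iii).

(b) \textbf{Step 1: Consistency.} By (a), minimizers on $(\nu_c,\infty]\times\Xi$ exist. By \eqref{barrier} and Lemma~\ref{lem:level}(b), they satisfy $\nu\ge\nu_-$, $\frac1n\sum_i\log(1+\delta_i)\le K'$ and $\log|\Sigma|\le K'$, with a nonrandom $K'>0$.

Choose $d+1$ balls around the vertices of a simplex, so small that every convex set meeting all of them contains a fixed ball $B$. For some $\eps>0$, each of these balls contains more than $\eps n$ samples, whereas at most $\eps n$ samples have $\log(1+\delta_i)>K'/\eps$. So the ellipsoid $\{x:(x-\mu)^\tT\Sigma^{-1}(x-\mu)\le\e^{K'/\eps}\}$ contains $B$. Since its volume is bounded, all minimizers lie in a fixed compact subset of $\overline\Theta$, which we may assume to contain $\theta^\circ$. On this set the densities are uniformly bounded and continuous in $\theta$, and they determine $\theta$. Moreover, the log-density at $\theta^\circ$ has finite expectation. Wald's theorem \cite[Theorem 17]{Fer96} now shows that the minimizers converge to $\theta^\circ$.

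\textbf{Step 2: Uniqueness.} We use the coordinates $(\eta,\xi)$ and assume, by equivariance, that $\xi^\circ=(0,I)$. Consider the contribution of one sample $x$ to \eqref{Leta}. Near $\theta^\circ$, its derivatives up to order two are $O(\log(2+\|x\|))$ if $\nu^\circ<\infty$, and $O(1+\|x\|^6)$ if $\nu^\circ=\infty$. By the uniform law of large numbers \cite[Theorem 16(a)]{Fer96}, the Hessian of $L$ converges uniformly near $\theta^\circ$ to a continuous limit.

On a small neighborhood of $\theta^\circ$, the densities are uniformly $O(\|x\|^{-d-\nu^\circ/2})$ if $\nu^\circ<\infty$, and $O(\|x\|^{-d-13})$ if $\nu^\circ=\infty$. So their integral may be differentiated twice under the integral sign, and the limit of the Hessian at $\theta^\circ$ is twice the Fisher information. With $\gamma(x):=(1+d\eta^\circ)/(1+\eta^\circ\|x\|^2)$, the scores for $\xi$ are multiples of the entries of $\gamma(x)x$ and of the upper triangle of $\gamma(x)xx^\tT-I$. These functions are linearly independent. The score for $\eta$ grows faster than all of them, like $\log\|x\|$ if $\nu^\circ<\infty$ and like $\|x\|^4$ if $\nu^\circ=\infty$. Hence the Fisher information is positive definite, and $L$ is strictly convex on a fixed convex neighborhood $U$ of $\theta^\circ$ in $\{\eta\ge0\}$. By Step 1, the minimizer is unique.

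\textbf{Step 3: The kurtosis criterion.} Let $\nu^\circ=\infty$. Then $\theta_G\in U$ and $\nabla_\xi L(\theta_G)=0$. By convexity, $\hat\theta_n=\theta_G$ if and only if $\partial_\eta L(\theta_G)\ge0$. By \eqref{score}, this means $\kappa\le d(d+2)$.

Let $\nu^\circ<\infty$. Then $\hat\nu_n<\infty$ by Step 1, and we must show that $\kappa>d(d+2)$. Suppose that this fails for infinitely many $n$. For these $n$, the empirical distributions of $\Sigma_G^{-1/2}(x_i-\mu_G)$ have second moment matrix $I$ and fourth moment $\kappa\le d(d+2)$. A subsequence converges weakly to a distribution $P$ with the same two properties. In the free model, $P$ also has mean zero. The empirical distributions of the $x_i$ converge weakly to the law of $X$. By the convergence of types theorem \cite{Bil66}, $P$ is the image of this law under an invertible affine map. In the centered model, the matrices $\Sigma_G^{-1/2}$ are bounded, because $\Sigma_G$ dominates the second moment matrix formed from the samples in the unit ball, so $P$ is a linear image of this law. In both cases $P$ is a Student-$t$ distribution with $\nu^\circ$ degrees of freedom, mean zero and covariance $I$. Hence $\nu^\circ>4$ and $\int\|y\|^4\dd P=d(d+2)\frac{\nu^\circ-2}{\nu^\circ-4}>d(d+2)$, a contradiction.
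\end{proof}

For Gaussian data, $\sqrt n\,(\kappa-d(d+2))$ has a centered normal limit \cite{Mar70}. So each of the cases (i) and (ii) then has limiting probability $\frac12$.

%------------------------------------------
\section{Samples with Many Minimizers}\label{sec:many}
%------------------------------------------
In this section, we show that Theorem~\ref{thm:large}(b) has no counterpart for arbitrary weighted samples. We work in the centered model.

Let $[\rho]$ denote the point mass at $\rho$, and let $Q=\sum_k\alpha_k[\rho_k]\neq[0]$ be a finitely supported probability measure on $[0,\infty)$. For each $k$, choose an orthonormal basis $u_{k,1},\dots,u_{k,d}$. The \emph{radial samples} of $Q$ are the points $\sqrt{\rho_k}\,u_{k,j}$ with weights $\alpha_k/d$. Their kurtosis is
\begin{equation}\label{kurtQ}
\kappa=d^2\int\rho^2\dd Q\Big/\Big(\int\rho\dd Q\Big)^2 .
\end{equation}
If there are at least two indices $k$ and all $\rho_k$ are positive, then \eqref{GP} holds for generic bases. For $z,G>0$, we define
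\[
G_Q(z):=\int\log(1+z\rho)\dd Q(\rho),\qquad \Psi(G):=\min_{\nu>0}\big\{g(\nu)+(\nu+d)G\big\},
\]
and $\ell_Q(z):=\Psi(G_Q(z))-d\log z$. The minimum is attained at the unique $\nu(G)$ with $-g'(\nu(G))=G$. This value decreases strictly from $\infty$ to $0$, and $\Psi'(G)=\nu(G)+d$. Since $-\nu g'(\nu)$ tends to $2$ as $\nu\to0$ and to $d$ as $\nu\to\infty$, the function $G\Psi'(G)$ is bounded on bounded sets. From $g(\nu(G))\le\Psi(G)-dG\le g(\nu)+\nu G$ for all $\nu$ we get
\begin{equation}\label{Psi}
\Psi(G)-dG\to\infty\quad\text{and}\quad\Psi(G)-dG=o(G)\qquad\text{as }G\to\infty .
\end{equation}

\begin{Lemma}\label{lem:radial}
For radial samples and $z:=|\nu\Sigma|^{-1/d}$, we have $L(\nu,\Sigma)\ge g(\nu)+(\nu+d)G_Q(z)-d\log z$, with equality if and only if $\nu\Sigma=z^{-1}I$. Hence the minimizers of $L$ on $\Theta$ correspond one-to-one to the minimizers $z$ of $\ell_Q$, with $\nu=\nu(G_Q(z))$. Moreover, $\ell_Q(z)\to L(\theta_G)$ as $z\to0$.
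\end{Lemma}

\begin{proof}
Let $A=(\nu\Sigma)^{-1}$. By the convexity of $s\mapsto\log(1+\rho\e^s)$ and Hadamard's inequality,
\[
\frac1d\sum_j\log\big(1+\rho_k\,u_{k,j}^\tT Au_{k,j}\big)\ge\log\Big(1+\rho_k\prod_j(u_{k,j}^\tT Au_{k,j})^{1/d}\Big)\ge\log(1+\rho_kz).
\]
For $\rho_k>0$, equality holds exactly if $A=zI$. As $z\to0$, we have $\nu(G_Q(z))\sim d/(z\int\rho\dd Q)$, so the corresponding matrix $\Sigma=(\nu z)^{-1}I$ tends to $\Sigma_G$.
\end{proof}

The next theorem shows that minimizers can exist, in any number, when the kurtosis is close to its smallest possible value $d^2$.

\begin{Theorem}\label{thm:many}
For all $d,m\ge1$ and $\eps>0$, there are weighted samples satisfying \eqref{GP} and $\kappa<d^2+\eps$ such that $L$ has at least $m$ global minimizers on $\Theta$, with distinct values of $\nu$, and $\min L<L(\theta_G)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:radial} and \eqref{Psi}, the number $\ell^*:=\inf\ell_{[1]}-1$ is finite. For $k=0,\dots,m$, consider
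\[
Q_k:=\Big(1-\sum_{j=1}^k\alpha_j\Big)[1]+\sum_{j=1}^k\alpha_j[\rho_j],\qquad \rho_j\in[\sigma_j,1],\qquad \ell_k:=\ell_{Q_k}.
\]
Starting from $z_1=1$, we choose $\alpha_k>0$, $\sigma_k\in(0,1)$ and $z_{k+1}>z_k$ recursively such that, for all admissible $\rho_1,\dots,\rho_k$,
\begin{enumerate}
\item[(a)] $|\ell_k-\ell_{k-1}|\le2^{-k}$ on $(0,z_k]$,
\item[(b)] $\min_{[z_k,z_{k+1}]}\ell_k\le\ell^*-1$ if $\rho_k=\sigma_k$,
\item[(c)] $\ell_k\ge\ell^*+1$ on $[z_{k+1},\infty)$.
\end{enumerate}
Note that (c) also holds for $k=0$. We keep $\sum_j\alpha_j\le\frac12$ so small that $d^2/(1-\sum_j\alpha_j)<d^2+\eps$. By \eqref{kurtQ}, this gives the bound on $\kappa$.

For any $\rho_k\in[0,1]$, both $G_{Q_k}(z)$ and $G_{Q_{k-1}}(z)$ lie between $\frac12\log(1+z)$ and $\log(1+z)$, and they differ by at most $\alpha_k\log(1+z)$. Since $G\Psi'(G)$ is bounded on bounded sets, (a) holds for small $\alpha_k$. Next, let $\sigma_k=1/y$ with $y>z_k$. For $\rho_k=\sigma_k$ we have $G_{Q_k}(y)\le(1-\alpha_k)\log(1+y)+\log2$, so \eqref{Psi} gives $\ell_k(y)\le(-d\alpha_k+o(1))\log y$. We fix $y$ so large that this bound is at most $\ell^*-1$. Finally, with $\sigma:=\min_{j\le k}\sigma_j$, we have $G:=G_{Q_k}(z)\ge\log(\sigma z)$. Therefore $\ell_k(z)\ge\Psi(G)-dG+d\log\sigma\to\infty$ as $z\to\infty$, uniformly in the $\rho_j$. So (b) and (c) hold for a large $z_{k+1}>y$.

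By (a), we have $|\ell_m-\ell_k|\le1-2^{-m}$ on $(0,z_{k+1}]$ for $k=0,\dots,m$. Consider the continuous functions
\[
f_k(\rho_1,\dots,\rho_m):=\min_{[z_k,z_{k+1}]}\ell_m-\ell^*,\qquad k=1,\dots,m,
\]
on the box $\prod_j[\sigma_j,1]$. If $\rho_k=\sigma_k$, then $f_k<0$ by (b). If $\rho_k=1$, then $\ell_k=\ell_{k-1}$, and $f_k>0$ by (c). By the Poincar\'e--Miranda theorem, the $f_k$ have a common zero. Moreover, $\ell_m\ge\ell^*+2^{-m}$ on $(0,z_1]$, at each $z_k$, and on $[z_{m+1},\infty)$. So at the common zero, $\ell^*$ is the minimum of $\ell_m$, and it is attained in each interval $(z_k,z_{k+1})$. Lemma~\ref{lem:radial} completes the proof.
\end{proof}

For $d=2$ we have $g(\nu)=2\log(2/\nu)$, and therefore
\begin{equation}\label{plane}
\nu(G)=\frac2G,\qquad \ell_Q(z)=2+2\log\frac{G_Q(z)\,\e^{G_Q(z)}}{z}.
\end{equation}
So $\ell_Q$ would be constant if $G_Q$ were the Lambert function $W$, defined by $W(z)\e^{W(z)}=z$. This happens for a continuous measure, and a suitable discretization of that measure gives a complete description of the planar case.

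\begin{Theorem}\label{thm:plane}
Let $d=2$. A nonempty set $N\subset(0,\infty)$ is the set of $\nu$-components of the minimizers of $L$ on $\Theta$, for some weighted samples, if and only if $N$ is finite. In this case one can use $2|N|+2$ samples satisfying \eqref{GP} and $\kappa<8=d(d+2)$.
\end{Theorem}

\begin{proof}
\textbf{Necessity.} If a minimizer exists, then $\nu_c=0$. By Lemma~\ref{lem:level}, $L(1/\eta,\cdot)$ attains its minimum for each $\eta\ge0$, and this minimum tends to $\infty$ as $\eta\to\infty$. We use geodesic convexity, as in \cite{AMR05}. Along $\Sigma_s^{-1}=\Sigma^{-1/2}\e^{sM}\Sigma^{-1/2}$ with symmetric $M\ne0$, the function $\log|\Sigma_s|$ is affine, and $(\delta_i')^2\le\delta_i\delta_i''$ by the Cauchy--Schwarz inequality. Since the samples span $\R^d$, we get
\[
\frac{\mathrm{d}^2L}{\mathrm{d}s^2}\ge(1+d\eta)\sum_i\frac{w_i\,\delta_i''}{(1+\eta\delta_i)^2}>0 .
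\]
Any two matrices in $\SPD(d)$ are joined by such a curve. So $L(1/\eta,\cdot)$ has exactly one critical point, and its Hessian there is nonsingular. For $d=2$ the function $g_0$ is constant, so \eqref{Leta} is analytic also at $\eta=0$. By the implicit function theorem, $\eta\mapsto\min_\Sigma L$ is analytic on $[0,\infty)$. As it tends to $\infty$, it has finitely many minimizers.

\textbf{Sufficiency.} Let $N=\{\nu_1,\dots,\nu_m\}$, and define $z_j$ by $W(z_j)=2/\nu_j$. Kalugin, Jeffrey and Corless \cite{KJC11} proved that
\[
W'(z)=\frac1\pi\int_0^\pi\frac{\mathrm{d}v}{z+1/\rho(v)},\qquad \rho(v):=\frac{\sin v}{v}\,\e^{v\cot v}\in(0,\e).
\]
Hence $W(z)=\int\log(1+z\rho)\dd Q_W(\rho)$, where $Q_W$ is the image of the uniform distribution on $(0,\pi)$ under $v\mapsto\rho(v)$. This measure has no atoms. From $W(z)=z-z^2+O(z^3)$ we see that its first two moments are $1$ and $2$.

Put $\omega(\rho):=\prod_j(1+z_j\rho)^2$. Let $\mathcal U$ be the space of functions $u$ on $[0,\e]$ for which $\omega u'$ is a polynomial of degree at most $2m$. It has dimension $2m+2$ and contains $1$, $\rho$ and all $\log(1+z_j\rho)$. By Rolle's theorem, a nonzero $u\in\mathcal U$ has at most $2m+1$ zeros, counted with multiplicity. So $\mathcal U$ is a Chebyshev space. For a Chebyshev space of dimension $2m+2$ on a compact interval and a positive measure with infinite support, there is a positive measure with exactly $m+1$ atoms, all interior, that gives the same integrals on this space. This is the lower principal representation, see \cite[Chapter II, \S3]{KS66}. Let $Q$ be this measure for $\mathcal U$ and $Q_W$. It is a probability measure with mean $1$ and $G_Q(z_j)=W(z_j)$.

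We claim that, for smooth $f$,
\begin{equation}\label{quad}
(\omega f')^{(2m+1)}<0\ \text{ on }[0,\e]\quad\Longrightarrow\quad\int f\dd Q>\int f\dd Q_W .
\end{equation}
Let $u\in\mathcal U$ interpolate $f$ and $f'$ at the atoms of $Q$, which is possible by the bound on the number of zeros. Then $\varphi:=\omega(f-u)'$ vanishes at points $\zeta_1<\dots<\zeta_{2m+1}$, where the atoms have odd index and the other points come from Rolle's theorem. Since $\varphi^{(2m+1)}<0$, the error formula for polynomial interpolation shows that $\varphi(\rho)$ has the sign of $-\prod_k(\rho-\zeta_k)$. So $f-u$ increases strictly towards each atom and decreases strictly after it, which gives $f<u$ off the atoms. Thus $\int f\dd Q_W<\int u\dd Q_W=\int u\dd Q=\int f\dd Q$, as claimed.

For $f(\rho)=\log(1+z\rho)$, the function $\omega f'$ is the sum of a polynomial of degree $2m-1$ and $z\,\omega(-1/z)/(1+z\rho)$. So \eqref{quad} gives $G_Q(z)>W(z)$ for every $z>0$ other than the $z_j$. By \eqref{plane}, $\ell_Q\ge2$, with equality exactly at the $z_j$, where $\nu=2/W(z_j)=\nu_j$. Finally, \eqref{quad} for $f(\rho)=-\rho^2$ gives $\int\rho^2\dd Q<2$, that is, $\kappa<8$.
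\end{proof}

\begin{Example}\label{ex:iii}
Let $d=2$ and $Q=\frac23[0]+\frac13[1]$. With $y=\log(1+z)$, formula \eqref{plane} becomes $\ell_Q=2+2\log\frac{y\,\e^{-y/6}}{6\sinh(y/2)}$, which has a negative derivative. By Lemma~\ref{lem:radial}, a minimizer of $L$ on $\Theta_c$ would give a zero of $\ell_Q'$, so there is none. Since $\kappa=12>8$, we are in case (iii) of Theorem~\ref{thm:ex}.
\end{Example}

For arbitrary samples with $\kappa\le d(d+2)$, we have no explicit criterion that separates the cases (i) and (ii).

%------------------------------------------
\section{Algorithms}\label{sec:alg}
%------------------------------------------
In this section, we return to both models and consider the five algorithms compared in \cite{HHLS}. Given $\theta_r\in\Theta$, each of them computes $\mu^+$, $S$ and $\bar\gamma$ at $\theta_r$, sets $\mu_{r+1}=\mu^+$, and continues as follows.
\begin{center}
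\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|l}
Algorithm & $\Sigma_{r+1}$ & $\nu_{r+1}$\\\hline
EM & $S$ & solution of $p(\nu_{r+1})=p(\nu_r+d)+b(\nu_r,\xi_r)$\\
aEM & $S/\bar\gamma$ & solution of $p(\nu_{r+1})=p(\nu_r+d)+b(\nu_r,\xi_{r+1})$\\
MMF & $S/\bar\gamma$ & solution of $q(\nu_{r+1})=b(\nu_r,\xi_{r+1})$\\
GMMF & $S/\bar\gamma$ & $\lim_l s_l$, where $s_0=\nu_r$ and $q(s_{l+1})=b(s_l,\xi_{r+1})$\\
ECME & $S$ & as for GMMF
\end{tabular}
\end{center}
Since $\partial_\nu b=-\sum_iw_i(1-\gamma_i)^2/(\nu+d)\le0$, the inner loop $(s_l)_l$ is monotone. If its limit lies in $(0,\infty)$, it is a zero of $\partial_\nu L(\cdot,\xi_{r+1})$. For ECME, we use this loop to specify which zero is taken.

EM and aEM always produce an infinite sequence in $\Theta$. The other three algorithms return $\nu_{r+1}=\infty$ if $b=0$ or if the inner loop diverges. They have then reached the Gaussian model in finite time, and we say that they \emph{stop}. They also stop if the inner loop tends to $0$. As $\nu\,\partial_\nu L\to d\,w(\{i:x_i=\mu\})-2$ for $\nu\to0$, this requires that samples of total weight at least $2/d$ coincide with $\mu_{r+1}$. By a \emph{run} we mean the sequence of iterates of an algorithm that does not stop. We write $\Delta_r:=L(\theta_r)-L(\theta_{r+1})$.

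We first make the descent results of \cite{MvD97} and \cite[Corollary 5.4, Theorem 5.5]{HHLS} quantitative.

\begin{Lemma}\label{lem:descent}
For every run and every $s$ between $\nu_r$ and $\nu_{r+1}$, endpoints included,
\begin{equation}\label{descent}
L(s,\xi_{r+1})\le L(\theta_r)-D(\theta_r).
\end{equation}
For every compact $\mathcal K\subset\Theta$ there is a constant $C$ such that
\begin{equation}\label{suff}
\|\nabla L(\theta_r)\|+\|\xi_{r+1}-\xi_r\|\le C\sqrt{\Delta_r}\qquad\text{whenever }\theta_r\in\mathcal K .
\end{equation}
\end{Lemma}

\begin{proof}
The Student-$t$ distribution is the mixture of $\mathcal N(\mu,\Sigma/Y)$ over $Y\sim\Gamma(\frac\nu2,\frac\nu2)$. Given $x_i$, the variables $Y$ and $\log Y$ have means $\gamma_i$ and $\log\gamma_i-p(\nu+d)$. So the basic inequality of the EM algorithm \cite{DLR77,LR95} reads
\begin{equation}\label{EMineq}
L(\theta')-L(\theta)\le\log\frac{|\Sigma'|}{|\Sigma|}+\sum_iw_i\gamma_i\big(\delta_i(\xi')-\delta_i\big)+\int_\nu^{\nu'}R_\theta(s)\dd s ,
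\end{equation}
where $R_\theta(s):=p(\nu+d)+b(\theta)-p(s)$. The function $R_\theta$ is increasing, has a unique zero $\nu^E$, and satisfies $R_\theta(\nu)=\partial_\nu L(\theta)$. Hence the integral is nonpositive for $\nu'$ between $\nu$ and $\nu^E$. We denote its value at $\nu'=\nu^E$ by $-E(\theta)$.

For $\xi'=(\mu^+,S)$, the other terms on the right of \eqref{EMineq} add up to $-D(\theta)$ by \eqref{trace}. For $\xi'=(\mu^+,S/\bar\gamma)$, we have $\sum_iw_i\frac{\nu+\delta_i(\xi')}{\nu+\delta_i}=\bar\gamma$, and Jensen's inequality gives
\[
L(\nu,\xi')-L(\theta)\le(\nu+d)\log\bar\gamma+\log|\Sigma^{-1}S|-d\log\bar\gamma\le\nu(\bar\gamma-1)+\log|\Sigma^{-1}S|=-D(\theta).
\]
This proves \eqref{descent} for EM, together with $\Delta_r\ge D(\theta_r)+E(\theta_r)$. For the other algorithms it proves \eqref{descent} at $s=\nu_r$.

For these algorithms, let $\theta=(\nu_r,\xi_{r+1})$. Since $b$ and $p$ are nonincreasing in $\nu$,
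\[
\partial_\nu L(s,\xi_{r+1})\ge b(\theta)-q(s)\ge R_\theta(s)\qquad\text{for }s\le\nu_r,
\]
and the reverse inequalities hold for $s\ge\nu_r$. So on the way from $\nu_r$ to the MMF value, one passes the aEM value $\nu^E$, and $L(\cdot,\xi_{r+1})$ decreases monotonically. At $\nu^E$ it has decreased by at least $E(\theta)$. Further steps of the inner loop continue the monotone decrease. This proves \eqref{descent} and $\Delta_r\ge D(\theta_r)+E(\nu_r,\xi_{r+1})$.

If $\theta$ stays in a compact subset of $\Theta$, then $\nu^E$, $\bar\gamma$ and the $\lambda_k$ stay in compact subsets of $(0,\infty)$. There $R_\theta'=-p'$ is bounded, which gives $|\partial_\nu L|\le C\sqrt E$. Likewise $\|S-\Sigma\|+\|\mu^+-\mu\|\le C\sqrt D$, and then $|\bar\gamma-1|\le C\sqrt D$ by \eqref{trace}. With \eqref{grad}, we get $\|\nabla_\xi L(\theta_r)\|+\|\xi_{r+1}-\xi_r\|\le C\sqrt{D(\theta_r)}$. Since $\partial_\nu L$ is Lipschitz continuous on compact sets, \eqref{suff} follows.
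\end{proof}

We can now determine the limit of every run. The last step of the proof adapts the usual argument based on the \L ojasiewicz inequality, see \cite{AMA05}. The first steps supply two things which that argument takes for granted, namely compactness and control of the steps in $\nu$.

\begin{Theorem}\label{thm:conv}
For arbitrary samples and any $\theta_0\in\Theta$, every run of each of the five algorithms has exactly one of the following properties:
\begin{enumerate}
\item[(A)] $\theta_r$ converges to a critical point of $L$ in $\Theta$.
\item[(B)] $\theta_r$ converges to the Gaussian fit $\theta_G$.
\item[(C)] $\nu_r\to0$ and $L(\theta_r)\to-\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\tilde\theta_r$ be $\theta_r$ for EM, $(\nu_r,\xi_{r+1})$ for aEM and MMF, and $\theta_{r+1}$ for GMMF and ECME. By \eqref{descent}, the definition of $\nu_{r+1}$ and $q<p$, we have
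\begin{equation}\label{tilde}
L(\tilde\theta_r)\le L(\theta_r),\qquad b(\tilde\theta_r)\le p(\nu_{r+1}).
\end{equation}

\textbf{Case 1:} $L(\theta_r)\to-\infty$. By \eqref{tilde} and Lemma~\ref{lem:level}(c), $b(\tilde\theta_r)\to\infty$. Hence $p(\nu_{r+1})\to\infty$, and (C) holds.

\textbf{Case 2:} $L(\theta_r)$ decreases to a finite limit $L^*$. Then $D(\theta_r)\le\Delta_r\to0$.

\emph{Compactness.} By Lemma~\ref{lem:PS}, no subsequence of $(\nu_r)_r$ tends to $0$. So $\nu_r\ge\nu_->0$ and $b(\tilde\theta_r)\le p(\nu_-)$. By Lemma~\ref{lem:level}(c), the $\xi_r$ lie in a compact subset of $\Xi$. If $\nu_r\to\infty$, then all $\gamma_i$ tend to $1$, so that $\xi_{r+1}\to\xi_G$ and (B) holds. Otherwise the run has a cluster point $\theta^*=(\nu^*,\xi^*)\in\Theta$. It is critical by \eqref{suff}, and $L(\theta^*)=L^*$. It remains to show that $\theta_r\to\theta^*$.

\emph{The value of $\xi$ controls $\nu$.} With $\gamma_i=(1+d\eta)/(1+\eta\delta_i)$, the function
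\[
H(\eta,\xi):=\sum_iw_i\gamma_i(\delta_i-d)
\]
is continuous for $\eta\ge0$. By \eqref{trace}, $H=(1+d/\nu)\,\nu(1-\bar\gamma)$, which tends to $0$ along the run. Further, $\partial_\eta H=-\sum_iw_i(\delta_i-d)^2/(1+\eta\delta_i)^2$. Since $b(\theta^*)=q(\nu^*)>0$, not all $\delta_i(\xi^*)$ equal $d$. So $1/\nu^*$ is the only zero of $H(\cdot,\xi^*)$ in $[0,\infty)$. As $1/\nu_r$ is bounded, we have $\nu_r\to\nu^*$ along every subsequence with $\xi_r\to\xi^*$.

\emph{Convergence.} Since $L$ is analytic on $\Theta$, the \L ojasiewicz inequality \cite{Loj63} provides a compact neighborhood $\mathcal K$ of $\theta^*$ and $\beta\in(0,1)$ with $|L-L^*|^{1-\beta}\le C\|\nabla L\|$ on $\mathcal K$. By the previous step, there are $\eps>0$ and $r_0$ such that $r\ge r_0$ and $\|\xi_r-\xi^*\|<\eps$ imply $\theta_r\in\mathcal K$.

Let $e_r:=L(\theta_r)-L^*$. If $e_r>0$, concavity gives $e_r^\beta-e_{r+1}^\beta\ge\beta e_r^{\beta-1}\Delta_r$. For $\theta_r\in\mathcal K$, we have $e_r^{1-\beta}\le C\sqrt{\Delta_r}$ by \eqref{suff}. Using \eqref{suff} once more, we obtain
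\[
\|\xi_{r+1}-\xi_r\|\le C'\big(e_r^\beta-e_{r+1}^\beta\big).
\]
This also holds if $e_r=0$, because then $\Delta_r=0$. Choose $r_1\ge r_0$ with $\|\xi_{r_1}-\xi^*\|+C'e_{r_1}^\beta<\eps$. By induction, $\|\xi_r-\xi^*\|<\eps$ for all $r\ge r_1$, and $\sum_r\|\xi_{r+1}-\xi_r\|<\infty$. Hence $\xi_r\to\xi^*$, and then $\nu_r\to\nu^*$.
\end{proof}

Whether (B) and (C) can occur is again governed by $\kappa$ and $\nu_c$.

\begin{Theorem}\label{thm:cases}
\begin{enumerate}
\item[(a)] A run of type (B) requires $\kappa\le d(d+2)$, and equality for GMMF and ECME. It satisfies
\[
\nu_{r+1}-\nu_r\to\frac{d(d+2)-\kappa}{2}\quad\text{for EM and aEM},\qquad
\frac{\nu_r}{\nu_{r+1}}\to\sqrt{\frac{\kappa-d^2}{2d}}\quad\text{for MMF}.
\]
Conversely, if $\kappa<d(d+2)$ and $\theta_0$ is close enough to $\theta_G$, then each algorithm produces a run of type (B) or stops with $\nu=\infty$.
\item[(b)] If $\nu_c=0$, no run is of type (C). If $\nu_c>0$, there is a nonempty open set of initial values from which every run is of type (C).
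\item[(c)] Let Assumption~\ref{ass} hold and fix $\theta_0\in\Theta$. Then almost surely, for all large $n$, no run starting in $\theta_0$ is of type (C).
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) For EM and aEM, \eqref{score} gives
\[
p(\nu_{r+1})-p(\nu_r)=\partial_\nu L(\tilde\theta_r)=\big(\tfrac12(\kappa-d(d+2))+o(1)\big)\nu_r^{-2}.
\]
Since $p(\nu)\sim\nu^{-1}$, we get $\nu_{r+1}/\nu_r\to1$. The stated limit then follows from the mean value theorem and $p'(\nu)\sim-\nu^{-2}$. For MMF, it follows from $q(\nu_{r+1})=b(\tilde\theta_r)$, $q(\nu)\sim d\nu^{-2}$ and \eqref{score}. If $\kappa>d(d+2)$, these limits would make $\nu_r$ eventually decreasing, which contradicts (B). For GMMF and ECME we have $\partial_\nu L(\theta_{r+1})=0$, so \eqref{score} forces $\kappa=d(d+2)$.

Let $\kappa<d(d+2)$. By \eqref{score}, there are a compact neighborhood $U$ of $\xi_G$ and $\nu_+>0$ with $\partial_\nu L<0$ on $[\nu_+,\infty)\times U$. Since $\gamma_i\to1$ uniformly on $U$ as $\nu\to\infty$, we can enlarge $\nu_+$ so that the update of $\xi$ maps this set into $U$. Iterates starting in this set have increasing $\nu_r$ and stay in it, unless they reach $\nu=\infty$. This excludes (A) and (C).

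(b) The first claim follows from Theorem~\ref{thm:ex}. For the second, we show that the critical values of $L$ are bounded from below. Critical points satisfy $D=0$. By Lemma~\ref{lem:PS}, those with $L\le0$ have $\nu\ge\nu_-$ for some $\nu_->0$. Hence they have $b=q(\nu)\le q(\nu_-)$, and Lemma~\ref{lem:level}(c) gives the bound. If $\nu_c>0$, then $L$ is unbounded from below. So the set where $L$ is smaller than $L(\theta_G)$ and than the infimum of the critical values is open and nonempty. Runs starting there cannot be of type (A) or (B).

(c) Take $\nu_-<\nu_0$ as in \eqref{barrier}. If $\nu_{r+1}\le\nu_-<\nu_r$ for some $r$, then \eqref{descent} gives $L(\nu_-,\xi_{r+1})\le L(\theta_0)$, which contradicts \eqref{barrier}. So $\nu_r>\nu_-$ for all $r$.
\end{proof}

In particular, in the centered model with \eqref{semi} and $\kappa>d(d+2)$, EM and aEM converge to a critical point from every initial value. We do not claim that this point is a global minimizer, and we leave open when (B) occurs for $\kappa=d(d+2)$. For $d^2<\kappa<d(d+2)$, a divergent $\nu_r$ grows linearly for EM and aEM and geometrically for MMF, while GMMF and ECME reach $\infty$ after finitely many outer steps. This agrees with the ranking of the iteration counts reported in \cite[Section 6]{HHLS} for nearly Gaussian data.

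%------------------------------------------
\appendix
\section{Auxiliary Lemmas}
%------------------------------------------
For $\theta\in\Theta$ and $\tau\ge0$, we put $a_i:=\log(1+\delta_i/\nu)$ and $J_\tau:=\{i:a_i\le\tau\}$. The first lemma is closely related to the finiteness criterion for rank-one Brascamp--Lieb inequalities \cite{Bar98}.

\begin{Lemma}\label{lem:det}
There is a constant $C_0$, depending only on the samples, such that for all $\theta\in\Theta$,
\begin{align}
\log|\nu\Sigma|+d\sum_iw_ia_i&\ge-C_0+\int_0^\infty\big(\dim J_\tau-d\,w(J_\tau)\big)\dd\tau,\label{det1}\\
\log|\nu\Sigma|+(d+\nu_c)\sum_iw_ia_i&\ge-C_0.\label{det2}
\end{align}
\end{Lemma}

\begin{proof}
If $a_i\le a_j$, then $\|(\nu\Sigma)^{-1/2}(x_j-x_i)\|^2\le4\delta_j/\nu\le4\e^{a_j}$. So for $a_i\le\min_ka_{j_k}$, Hadamard's inequality gives
\begin{equation}\label{had}
\log\det(x_{j_1}-x_i,\dots,x_{j_d}-x_i)^2\le\log|\nu\Sigma|+\sum_{k=1}^da_{j_k}+d\log4 .
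\end{equation}
In the centered model, we use the same inequality with $0$ in place of $x_i$.

Order the samples by increasing $a_j$. Let $i$ be the first index, and let $j_1,\dots,j_d$ be the indices at which the dimension of the initial segment increases. Then the determinant in \eqref{had} is one of finitely many nonzero numbers, so $\log|\nu\Sigma|\ge-C_0-\sum_ka_{j_k}$. Since $\dim J_\tau$ is the number of $k$ with $a_{j_k}\le\tau$, we have
\[
\sum_ka_{j_k}=\int_0^\infty(d-\dim J_\tau)\dd\tau,\qquad\sum_iw_ia_i=\int_0^\infty(1-w(J_\tau))\dd\tau .
\]
This proves \eqref{det1}. Since $\dim J-d\,w(J)\ge-\nu_c(1-w(J))$ for all $J$, we get \eqref{det2}.
\end{proof}

\begin{Lemma}\label{lem:level}
Let $C_0$ be any constant for which \eqref{det2} holds, and let $K\in\R$.
\begin{enumerate}
\item[(a)] On $\Theta$ we have $L\ge g(\nu)+(\nu-\nu_c)\sum_iw_ia_i-C_0$.
\item[(b)] Let $\nu_-\ge\nu_c+\eps$ with $\eps>0$. Then $\{\theta\in\overline\Theta:\nu\ge\nu_-,\ L\le K\}$ is compact. On this set, $\sum_iw_i\log(1+\delta_i)$ and $\log|\Sigma|$ have an upper bound depending only on $d$, $K$, $C_0$, $\nu_-$ and $\eps$.
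\item[(c)] $L$ is bounded from below on $\{\theta\in\Theta:b\le K\}$. For every $\nu_->0$, the set $\{\theta\in\Theta:\nu\ge\nu_-,\ b\le K,\ L\le K\}$ is relatively compact in $\overline\Theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from \eqref{L} and \eqref{det2}. For the other parts we note the following. By \eqref{meandelta}, a bound on all $\delta_i$ implies $\Sigma\succeq c\,\Sigma_G$ for some $c>0$. If $\log|\Sigma|$ is also bounded from above, then $\xi$ lies in a compact set. By \eqref{Leta}, $\log|\Sigma|\le L-g_0(\eta)$, which is bounded from above if $L\le K$ and $\nu\ge\nu_-$.

(b) Let $\nu_1:=\nu_-+d$ and $A:=\sum_iw_i\log(1+\delta_i/\nu_1)$. For $\nu\in[\nu_-,\nu_1]$, part (a) gives $L\ge g(\nu_1)+\eps A-C_0$. For $\nu\in[\nu_1,\infty]$, we use \eqref{Leta} and then \eqref{det2} at $(\nu_1,\xi)$ to get
\[
L\ge g_0(\eta)+\nu_1A+\log|\Sigma|\ge g_0(\eta)-d\log\nu_1+\eps A-C_0 .
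\]
In both cases $A$ is bounded. Since $\sum_iw_i\log(1+\delta_i)\le A+\log\nu_1$, the claims follow.

(c) By (b), it suffices to consider $\nu\le\nu_c+1$. The bound $b\le K$ confines each $\gamma_i$, and hence each $\nu+\delta_i=(\nu+d)/\gamma_i$, to a compact subset of $(0,\infty)$. So the $\delta_i$ are bounded, which gives the second claim and a lower bound for $\log|\Sigma|$. The first claim now follows from
$L=g(\nu)-\nu\log\nu+(\nu+d)\sum_iw_i\log(\nu+\delta_i)+\log|\Sigma|$.
\end{proof}

The next lemma applies also in the range $\nu<\nu_c$, where $L$ is unbounded from below.

\begin{Lemma}\label{lem:PS}
If $\theta_r\in\Theta$ satisfies $\nu_r\to0$ and $D(\theta_r)\to0$, then $L(\theta_r)\to\infty$.
\end{Lemma}

\begin{proof}
We omit the index $r$. By \eqref{det1}, $L\ge g(\nu)-C_0+\int_0^\infty(\dim J_\tau-d\,w(J_\tau))\dd\tau$, and $g(\nu)\to\infty$. So it suffices to show that, for each $J$ with $d\,w(J)>\dim J$, the length of $\{\tau:J_\tau=J\}$ stays bounded. Such a set $J$ is nonempty and proper. If the claim fails, then along a subsequence
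\begin{equation}\label{gap}
\gamma_j/\gamma_i=\e^{a_i-a_j}\to0\qquad\text{for all }i\in J,\ j\notin J .
\end{equation}
Let $y_i:=\Sigma^{-1/2}(x_i-\mu)$ and $u_i:=\sqrt{\gamma_i}\,y_i$. From $D\to0$ and $\nu\to0$ we get $\sum_iw_iu_iu_i^\tT\to I$ and $\nu\bar\gamma\to0$. Hence $\|u_i\|^2=\nu+d-\nu\gamma_i\to d$. Passing to a further subsequence, we may assume that $u_i\to u_i^*$ for all $i$.

We claim that the $u_i^*$, $i\in J$, span a space of dimension at most $\dim J$. In the centered model this holds because the rank cannot increase in the limit. In the free model, $D\to0$ also gives
\[
\sum_iw_i\sqrt{\gamma_i/\bar\gamma}\;u_i=\sqrt{\bar\gamma}\,\Sigma^{-1/2}(\mu^+-\mu)\to0 .
\]
By \eqref{gap}, the terms with $i\notin J$ tend to $0$, and $\sum_{i\in J}w_i\gamma_i/\bar\gamma\to1$. So the weighted mean $y_J:=\sum_{i\in J}w_i\gamma_iy_i/\sum_{i\in J}w_i\gamma_i$ satisfies $\sqrt{\bar\gamma}\,y_J\to0$. Since $\gamma_i\le\bar\gamma/w_i$, we get $\sqrt{\gamma_i}\,(y_i-y_J)\to u_i^*$. The vectors $y_i-y_J$, $i\in J$, span a space of dimension $\dim J$, and the claim follows.

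Thus $\sum_{i\in J}w_iu_i^*(u_i^*)^\tT\preceq I$ has rank at most $\dim J$ and trace $d\,w(J)$. This contradicts $d\,w(J)>\dim J$.
\end{proof}

\begin{Lemma}\label{lem:random}
Let Assumption~\ref{ass} hold. Almost surely, for $n>d$, we have $\nu_c=d/(n-1)$ in the free model and $\nu_c=0$ in the centered model. There is a nonrandom $C_0$ such that, almost surely, \eqref{det2} holds for all large $n$.
\end{Lemma}

\begin{proof}
We first treat the free model. Hyperplanes have probability zero, so $\dim J=\min(|J|-1,d)$ for $J\ne\emptyset$. For $|J|=k+1\le d$, the quotient in \eqref{nuc} equals $\frac{d-k(n-d)}{n-1-k}$, which is largest at $k=0$. For $|J|>d$ it is negative. Hence $\nu_c=d/(n-1)$ and $(d+\nu_c)/n=d/(n-1)$.

Let $\Lambda_i$ be the mean of the left-hand side of \eqref{had} over all $d$-element sets of indices not containing $i$. Averaging \eqref{had} for an index $i$ with minimal $a_i$ gives
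\[
\log|\nu\Sigma|+\frac d{n-1}\sum_ja_j\ge\min_i\Lambda_i-d\log4 .
\]
It remains to bound $\min_i\Lambda_i$ from below.

Let $M$ be the bound for the densities in Assumption~\ref{ass}. Then $\E|\langle u,X-x\rangle|^{-1/2}\le M':=1+4M$ for all $x$ and all unit vectors $u$. The absolute value of a determinant is the product of the distances of each column from the span of the previous ones. Successive conditioning therefore gives $\E|\det(x_1-x,\dots,x_d-x)|^{-1/2}\le(M')^d$ for all $x$.

Let $k=\lfloor(n-1)/d\rfloor$. Following Hoeffding \cite{Hoe63}, we write $\Lambda_i$ as an average, over all permutations of the other indices, of means over $k$ disjoint blocks. Given $x_i$, these blocks are independent. By Jensen's inequality, $\E\,\e^{-k\Lambda_i/4}\le(M')^{dk}$. With $T:=4\log(2(M')^d)$, Markov's inequality shows that $\min_i\Lambda_i<-T$ has probability at most $n2^{-k}$. This is summable in $n$, so by the Borel--Cantelli lemma we can take $C_0=T+d\log4$.

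In the centered model, $\dim J=\min(|J|,d)$, so $\nu_c=0$. The same argument applies with $0$ in place of $x_i$ and the mean taken over all $d$-element sets of indices.
\end{proof}

\end{document}
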